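\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A smaller upper bound on the number of cycles in a graph with $m$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arman and Tsaturian proved that, for large $m$, the maximum number of cycles in a simple graph with $m$ edges lies between $1.37^m$ and $1.443^m$. Dvo\v{r}\'ak, Morrison, Noel, Norin and Postle lowered the base of the upper bound to about $1.38403$. Here it is proved that every simple graph with $m$ edges has fewer than $9\cdot 1.381^m$ cycles. The known upper bounds for planar graphs and for graphs of average degree four are also improved.
\end{abstract}

\section{Introduction}
It is an old problem to bound the number $C(G)$ of cycles in a graph $G$ by its basic parameters. Ahrens~\cite{Ah} showed that $C(G)<2^{m-n+k}$ when $G$ has $n$ vertices, $m$ edges and $k$ components. Let $C(m)$ be the maximum of $C(G)$ over simple graphs with $m$ edges. Kir\'aly~\cite{K} conjectured that $C(m)=O(1.4^m)$.

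Arman and Tsaturian~\cite{AT} proved that $C(m)<8.25\cdot3^{m/3}$. They also constructed graphs with $\Omega(\kappa^m)$ cycles, where $\kappa=(2+2\sqrt2)^{1/5}\approx1.3701$. Dvo\v{r}\'ak, Morrison, Noel, Norin and Postle~\cite{D} confirmed Kir\'aly's conjecture by proving
\[
C(m)=O(\gamma^m),\qquad \gamma\approx1.38403,
\]
and conjectured that $C(m)=O(\kappa^m)$. Theirs appears to be the best upper bound to date.

The main result of this paper, Theorem~\ref{thm:main}, is that for every $m$,
\[
C(m)<9\cdot1.381^m .
\]
It is deduced in Section~\ref{sec:main} from a bound on the number of paths, which is proved in Section~\ref{sec:paths}. An example in Section~\ref{sec:example} shows that $\gamma$ is the limit of the degree-sequence recursion of~\cite{D}. In Section~\ref{sec:planar}, the bound of~\cite{D} for planar graphs is lowered from $O(2.643^n)$ to $O(2.632^n)$, and the bound for average degree four from $O(1.365^m)$ to $O(1.36^m)$.

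Several ingredients come from earlier work. The induction that extends a path from one end, the form of the degree weights, and the linearization in Lemma~\ref{l:tangent} follow~\cite{D}. Forced edges were used by Eppstein~\cite{E} for Hamiltonian cycles in cubic graphs. Xiao and Nagamochi~\cite{XN} gave weights to the components formed by the unforced edges. What is new here is that smaller degree weights suffice once two local configurations receive an extra factor. One of these configurations is removed, as soon as it appears, by means of a forced edge.

No computer search is used. Every numerical inequality below can be checked by evaluating the stated constants to six decimal places.

\section{Paths that use prescribed links}\label{sec:paths}
A \emph{network} $N=(G,\Lambda,t)$ consists of a simple graph $G$, a multiset $\Lambda$ of pairs of distinct vertices, called \emph{links}, and a vertex $t$. Its \emph{size} is $|E(G)|+|\Lambda|$. For a vertex $s$, let $p(N,s)$ be the number of $s$--$t$ paths in the multigraph $G+\Lambda$ that use every link.

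The words edge, neighbour, triangle and component always refer to $G$. The \emph{degree} $d(v)=d_N(v)$, however, is the number of edges at $v$, plus twice the number of links at $v$, plus $5$ if $v=t$. Three configurations are needed.
\begin{itemize}
\item A vertex is \emph{heavy} if it has degree $2$ and has two neighbours whose degrees sum to at least $8$.
\item A vertex is \emph{special} if it has degree $2$ or $3$ and lies in a triangle whose other vertices have degrees $2$ and $4$.
\item A \emph{diamond} is a pair $\{a,a'\}$ of adjacent vertices of degree $3$ with two common neighbours $x,y$, its \emph{ends}, such that $x,y$ are non-adjacent and $\max\{d(x),d(y)\}\ge4$. It is \emph{separating} if its ends lie in different components of $G-a-a'$.
\end{itemize}
Distinct diamonds are disjoint, and an end of a diamond belongs to no diamond. A special vertex is not heavy and belongs to no diamond.

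Let $\rho=e^{0.05}$ and $\eta=e^{0.0308}$. Put $b_0=b_1=1$ and $b_d=((d-1)!\,\rho)^{1/(d-1)}$ for $2\le d\le6$. Let $L=b_6/b_5\approx1.17408$, and put $b_d=b_6L^{d-6}$ for $d>6$. Write $\lambda_d=\ln(b_{d+1}/b_d)$. Then
\begin{equation}\label{e:rec}
b_{k+1}^{\,k}=k\,b_k^{\,k-1},\quad\text{equivalently}\quad ke^{-k\lambda_k}=b_k,\qquad\text{for }2\le k\le5 .
\end{equation}
Define $\alpha_d$ by the table below, with $\alpha_d=\alpha_5$ for $d>5$, and let $A_d=\alpha_db_d$. The values of $\alpha_d$ are exact and the other entries are rounded.
\[
\begin{array}{c|cccccc}
d&0&1&2&3&4&5\\\hline
\alpha_d&0&0.9045&1.211&1&0.846&0.733\\
b_d&1&1&1.05127&1.45001&1.84766&2.24120\\
A_d&0&0.9045&1.27309&1.45001&1.56312&1.64280\\
\lambda_d&&&0.32157&0.24235&0.19309&0.16048
\end{array}
\]
For a vertex $v$, let $A_N(v)=\alpha_N(v)b_{d(v)}$, where $\alpha_N(v)=\alpha_{d(v)}$ with three exceptions:
\[
\begin{array}{c|ccc}
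v&\text{heavy}&\text{special, degree }2&\text{special, degree }3\\\hline
\alpha_N(v)&1.1718&1.247&1.018\\
A_N(v)&1.23188&1.31094&1.47611
\end{array}
\]
Finally, let $\xi=1.2$ and $\omega=1/(\xi b_4)$, and define
\[
\Pi(N,s)=\omega^{|\Lambda|}\,\xi^{\,c}\,\eta^{\,h}\prod_{v\ne s}b_{d(v)},\qquad B(N,s)=A_N(s)\,\Pi(N,s).
\]
Here $c$ is the number of components, and $h$ is the number of heavy vertices other than $s$ plus the number of diamonds not containing $s$.

\begin{theorem}\label{thm:paths}
For every network $N$ and every vertex $s$, $p(N,s)\le B(N,s)$.
\end{theorem}

The following facts are immediate from the definitions and the tables.
\begin{itemize}
\item[(F1)] If $d_{N'}(s)<d_N(s)$, then $1.05\,A_{N'}(s)\le A_N(s)$.
\item[(F2)] When vertices are deleted, every new factor $\eta$ can be charged to a vertex whose degree has dropped to $2$ or $3$, with at most one charge per vertex. Lowering a degree $d\ge3$ by two divides $\Pi$ by at least $L^2$, even after this charge.
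\item[(F3)] If $d_{N'}(x)=d_N(x)-2$, then $A_{N'}(x)\le(A_2/b_4)\,b_{d_N(x)}$, unless $x$ is special of degree $2$ in $N'$. In that case the bound holds with an extra factor $\eta$.
\end{itemize}
In both applications of (F3), the other vertex of degree $2$ in the triangle at $x$ also has degree $2$ in $N$. It is therefore heavy in $N$ but not in $N'$, and the factor that it loses cancels the extra $\eta$.

Four lemmas precede the proof of Theorem~\ref{thm:paths}.

\begin{lemma}\label{l:parity}
Suppose that $p(N,s)>0$. Then, for each component $K$, the number of link ends in $K$, increased by one if $t\in K$, is odd exactly when $s\in K$. In particular, all vertices $s$ with $p(N,s)>0$ lie in one component.
\end{lemma}
\begin{proof}
Take a path counted by $p(N,s)$ and sum its vertex degrees over $K$ modulo $2$.
\end{proof}

\begin{lemma}\label{l:diamond}
Suppose that Theorem~\ref{thm:paths} holds for all networks smaller than $N$.
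\begin{itemize}
\item[(a)] If some separating diamond does not contain $s$, then $p(N,s)\le B(N,s)$.
\item[(b)] If $\mathcal F$ is a set of $J$ non-separating diamonds not containing $s$, where $1\le J\le4$, then $p(N,s)\le\eta^{-J}B(N,s)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\{a,a'\}$ be a diamond not containing $s$, with ends $x,y$. Obtain $N_1$ by deleting $a'$ and adding the edge $xy$. Obtain $N_2$ by deleting $a,a'$ and adding a link $xy$. Let $p_0=p(N-a-a',s)$. There are four routes from $x$ to $y$ through the diamond, so
\[
p(N,s)=p_0+4p(N_2,s)=p(N_1,s)+2p(N_2,s).
\]
Neither operation changes the degree of a vertex outside the diamond. Neither creates a diamond: a new one in $N_1$ would have to be $\{x,y\}$, but one of $x,y$ has degree at least $4$.

The diamond contributes $b_3^2\eta=2\rho\eta$ to $\Pi(N,s)$. In $N_1$ it is replaced by the vertex $a$ of degree $2$. Suppose that $d(x),d(y)\ge3$. Then $a$ may be heavy, or $s$ may become special. The latter requires $\{d(x),d(y)\}=\{3,4\}$, so the two do not occur together. Hence $B(N_1,s)\le\frac12B(N,s)$. If an end has degree $2$, then the diamond is separating and that end may cost one further factor $\eta$, so still $B(N_1,s)\le B(N,s)$. Also
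\[
B(N_2,s)\le\frac{\omega}{2\rho\eta}B(N,s),
\]
with an extra factor $\xi$ if the diamond is separating.

(a) Take the diamond to be separating. By Lemma~\ref{l:parity}, one of $p_0$ and $p(N_2,s)$ is zero. So either $p(N,s)=p(N_1,s)\le B(N,s)$, or
\[
p(N,s)=4p(N_2,s)\le\frac{2}{\rho\eta b_4}B(N,s)\le B(N,s),
\]
since $\rho\eta b_4>2.003$.

(b) Use induction on $J$, and take the diamond from $\mathcal F$. Each other member of $\mathcal F$ either is a non-separating diamond of $N_1$, or ceases to be a diamond and loses its factor $\eta$. Hence $p(N_1,s)\le\frac12\eta^{1-J}B(N,s)$, and
\[
\eta^J\,\frac{p(N,s)}{B(N,s)}\le\frac\eta2+\frac{\omega\eta^{3}}{\rho}<0.99 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:inside}
Suppose that Theorem~\ref{thm:paths} holds for all networks smaller than $N$. Let $\{a,a'\}$ be a separating diamond, and let $\mathcal F$ be a set of $J$ non-separating diamonds, where $0\le J\le4$. Then $p(N,a)\le0.9355\,\eta^{-J}B(N,a)$.
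\end{lemma}
\begin{proof}
Let $x,y$ be the ends and let $N'=N-a-a'$. A path from $a$ begins with $ax$, $aa'x$ or $aya'x$, or with one of these with $x,y$ exchanged, and then stays in $N'$. By Lemma~\ref{l:parity} it may be assumed that $p(N',y)=0$. Then $p(N,a)\le3p(N',x)$.

If $d_N(y)=2$, delete $y$ from $N'$ as well. This saves a factor $\rho$, and no new component remains. Otherwise there is one new component, and by (F2) the net saving at $y$ is at least $L^2/\xi>\rho$. The deletion of $a'$ saves $b_3$.

Members of $\mathcal F$ that are still diamonds in $N'$ are still non-separating, and the others lose their factors $\eta$. Thus Lemma~\ref{l:diamond}(b), or the hypothesis, together with (F3) gives
\[
\eta^Jp(N,a)\le\frac{3A_2}{\rho b_3b_4}\,\Pi(N,a)=\frac{3\alpha_2}{b_3^2b_4}\,B(N,a)<0.9355\,B(N,a).\qedhere
\]
\end{proof}

For $2\le k\le5$ define the linear function $g_k(X)=\alpha_k\bigl(1+k(X-\lambda_k)\bigr)$.

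\begin{lemma}\label{l:tangent}
Let $k\ge2$ and $k'=\min\{k,5\}$. If $X_1,\dots,X_k\ge\lambda_5$ and $\sum Y_i\le\sum g_{k'}(X_i)$, then
\[
\eta^{k-k'}e^{-\sum X_i}\sum Y_i\le A_k .
\]
\end{lemma}
\begin{proof}
Let $X$ be the mean of the $X_i$. Then $\sum Y_i\le kg_{k'}(X)\le k\alpha_{k'}e^{k'(X-\lambda_{k'})}$. For $k\le5$ the claim follows from \eqref{e:rec}. For $k>5$ the left side of the claim is at most $\frac k5A_5(\eta/L)^{k-5}$. This is at most $A_5L^{k-5}=A_k$, because $k/5\le1.2^{k-5}$ and $1.2\eta<L^2$.
\end{proof}

Lemma~\ref{l:tangent} will be applied to the following seven points $(X,Y)$. Each has $X\ge\lambda_5$ and lies on or below all four lines.
\[
\begin{array}{c|cc|cccc}
&X&Y&g_2(X)&g_3(X)&g_4(X)&g_5(X)\\\hline
P_1&\lambda_2&1.211&1.211&1.2377&1.2808&1.3234\\
P_2&\lambda_2-\ln\eta&1.1718/\eta<1.1363&1.1364&1.1453&1.1765&1.2105\\
P_3&\lambda_3&1&1.0191&1&1.0127&1.0330\\
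P_4&\lambda_3-\ln\eta&0.9355/\eta<0.9072&0.9445&0.9076&0.9084&0.9201\\
P_5&\lambda_4&0.846&0.8998&0.8522&0.846&0.8525\\
P_6&\lambda_5&0.733&0.8208&0.7544&0.7357&0.733\\
P_7&\frac12\ln(\rho b_3)&0.9045&0.9427&0.9053&0.9059&0.9174
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Use induction on the size of $N$. If $s=t$, then either there is a link and $p(N,s)=0$, or $p(N,s)=1<A_5\le B(N,s)$. So let $s\ne t$. Put $k=d(s)$ and $\Pi=\Pi(N,s)$, and assume that $p(N,s)>0$. By Lemma~\ref{l:diamond}, it may be assumed that every diamond contains $s$.

A \emph{thread} starts with an edge at $s$, continues through vertices of degree $2$, and stops on reaching $s$ or a vertex of degree other than $2$. If a thread returns to $s$, delete its inner vertices and apply (F1) and induction. So assume that no thread returns to $s$, and call the last vertices of threads \emph{roots}.

For a root $r$, let $l=l_r$ be the number of threads ending at $r$, and let $n=n_r=d(r)-l$. Let $I_r$ be the product of the factors of $\Pi$ that belong to the inner vertices of these threads. At most one of the threads is a single edge, and $\rho>\eta$. Hence
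\begin{equation}\label{e:I}
I_r\ge\rho^{l-1},\qquad\text{and}\qquad I_r\ge(\rho\eta)^{l-1}\ \text{ if }k+d(r)\ge8 .
\end{equation}
If $l=2$, then either the two threads form a triangle or $I_r\ge\rho^2$. If $n\ge1$, then $d(r)\ge3$, and \eqref{e:I} gives
\begin{equation}\label{e:drop}
I_rb_{n+l}/b_n\ge L^l,\qquad\text{and}\qquad I_rb_{n+l}/b_n\ge\eta L^l\ \text{ if }n\in\{2,3\}.
\end{equation}

\medskip\noindent\emph{Step 1: unused threads, and links at $s$.}
Delete from $G$ the vertex $s$ and the inner vertices of all threads. Suppose that a component $K$ of the remaining graph contains a root, but no path counted by $p(N,s)$ begins with a thread ending in $K$. Delete from $N$ the threads ending in $K$. If $K$ is now a single vertex of degree $0$, delete it too. This does not change $p(N,s)$.

Deleting an edge $sr$ creates no diamond with ends $s,r$, since the vertices of such a diamond would lie in $K$ and would have lost their edges to $s$. So new factors $\eta$ occur only at roots in $K$. By \eqref{e:drop}, $\Pi$ is multiplied by at most $\xi/L<1.05$, and (F1) and induction finish this case. Assume from now on that there is no such $K$.

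Suppose that $s$ has a link. Then no counted path uses an edge at $s$, so $s$ has no edges. As $p(N,s)>0$, it has exactly one link $sx$, and $p(N,s)=p(N-s,x)$. Deleting $s$ removes one link and one component, so (F3) gives
\[
B(N-s,x)\le\frac{A_2}{\omega\xi b_4}\,\Pi=B(N,s).
\]

Assume therefore that $s$ has no link, so that there are $k$ threads. Let $H$ be the network obtained by deleting $s$ and the inner vertices of all threads. Then $d_H(r)=n_r\ge1$ for every root $r$, and
\[
p(N,s)=\sum_r l_r\,p(H,r).
\]
By Lemma~\ref{l:parity} all roots lie in one component of $H$, so $H$ and $N$ have equally many components. Every diamond of $H$ contains a root, and every vertex that is heavy in $H$ but not in $N$ is a root.

If $k=1$, then $p(N,s)\le\alpha_H(r)e^{-\lambda_n}\Pi\le1.247e^{-\lambda_2}\Pi<A_1\Pi$. So let $k\ge2$.

\medskip\noindent\emph{Step 2: some root $x$ is special of degree $2$ in $H$.}
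Let $xuy$ be its triangle, with $d_H(u)=2$ and $d_H(y)=4$. Then $u$ is special in $H$ as well. Let $\ell$ threads end at $x$ or $u$, and put $j=k-\ell$. Let $Q$ be the product of the factors of $\Pi$ that belong to $x$, $u$ and the inner vertices of these threads. By induction and \eqref{e:drop}, at most $\sigma L^{-j}\Pi$ paths begin with one of these threads, where $\sigma=1.247\rho^2\ell/Q$.

If one of $x,u$ receives at least two threads and the other receives none, then the latter is heavy in $N$. With \eqref{e:I}, this gives the following bounds, according to how the threads split between $x$ and $u$.
\[
\begin{array}{c|cccccc}
\text{split}&1+0&1+1&2+0&2+1&3+0&\ell\ge4\\\hline
Q\ge&\rho b_3&b_3^2&\rho^2\eta b_4&\rho b_3b_4&(\rho\eta)^3b_5&3.63\cdot1.27^{\ell-4}\\
\sigma\le&0.905&1.312&1.310&1.469&1.449&1.519
\end{array}
\]
For the last column, the splits $4+0$, $3+1$, $2+2$ give $Q>3.63$, $3.81$, $4$ respectively, and each further thread contributes at least $\rho\eta L>1.27$.

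Suppose that $j=0$. It must be shown that $\sigma\le A_N(s)$. The table gives this for the split $3+0$ and for $\ell\ge4$. In the remaining cases $s$ is not heavy. For the splits $2+0$ and $2+1$, either $s$ is special or $Q$ has an extra factor $\rho$, and each alternative suffices. For the split $1+1$, the two threads are not both single edges, since otherwise $\{x,u\}$ would be a diamond of $N$. So $Q$ has an extra factor $\rho$, and $1.312/\rho<A_2$.

Suppose that $j\ge1$. The remaining paths avoid $x$ and $u$, so they lie in the network $N'$ obtained by deleting $x$, $u$ and the $\ell$ threads. By (F2), $\Pi(N',s)\le\tau\Pi$ with $\tau=1/(QL^2)$. Hence
\[
p(N,s)\le\bigl(\sigma L^{-j}+\tau A_{N'}(s)\bigr)\Pi .
\]
For $\ell=1$, $\ell=2$ and $\ell\ge3$, the pair $(\sigma,\tau)$ is at most $(0.905,0.477)$, $(1.312,0.346)$ and $(1.519,0.258)$ respectively. In the same order:
\begin{itemize}
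\item If $j=1$, then $A_{N'}(s)=A_1$ and the bracket is at most $1.203$, $1.431$, $1.528$, while $A_N(s)\ge1.231$, $1.45$, $1.563$.
\item If $j\ge2$, then $A_{N'}(s)\le A_N(s)$ and $\sigma L^{-2}/(1-\tau)$ is at most $1.256$, $1.456$, $1.486$, while $A_N(s)\ge1.45$, $1.563$, $1.642$.
\end{itemize}
In either case the bracket is at most $A_N(s)$.

Assume from now on that every root that is special in $H$ has degree $3$ in $H$. Call the vertex of degree $2$ in its triangle its \emph{partner}, making a choice if necessary. Distinct roots have distinct partners, and partners are not heavy in $H$. A partner that is not a root is heavy in $N$, so it loses a factor $\eta>1.018$ in passing to $H$.

\medskip\noindent\emph{Step 3: $k=2$ and there is only one root $r$.}
By induction and the last remark,
\[
p(N,s)\le\frac{2A_n}{I_rb_{n+2}}\,\Pi .
\]
For $n\ne2$ the coefficient is less than $1.231<A_N(s)$. For $n=2$, the vertex $s$ is not heavy. Either $s$ is special and the coefficient is less than $1.3109$, or $I_r\ge\rho^2$ and the coefficient is less than $A_2$.

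\medskip\noindent\emph{Step 4: all other cases.}
For a root $r$, let $e_r=\eta$ if $r$ is heavy in $H$ or belongs to a separating diamond of $H$, and let $e_r=1$ otherwise. Put
\[
v_r=\frac{\alpha_H(r)}{e_r},\qquad D_r=\frac{I_rb_{n+l}}{e_rb_n},
\]
with two modifications. If $r$ belongs to a separating diamond of $H$, replace $\alpha_H(r)$ by $0.9355$. If $r$ has a partner that is not a root, multiply $D_r$ by $\eta$.

For each root $r$, at most $k-1$ diamonds of $H$ avoid $r$. Apply the induction hypothesis, Lemma~\ref{l:diamond}(b) or Lemma~\ref{l:inside} to $(H,r)$, with as many non-separating diamonds in $\mathcal F$ as allowed. At most $k-k'$ such diamonds are left over, where $k'=\min\{k,5\}$. Summing over $r$ gives
\[
p(N,s)\le\eta^{k-k'}S\,\Pi,\qquad\text{where } S=\frac{\sum_rl_rv_r}{\prod_rD_r}.
\]

Say that a point $(X,Y)$ \emph{represents} $r$ if $D_r\ge q_re^{l_rX}$, where $q_r=\max\{1,v_r/Y\}$. If each root $r$ is represented by a point $(X_r,Y_r)$, then
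\begin{equation}\label{e:S}
S\le e^{-\sum l_rX_r}\,\frac{\sum_rl_rv_r}{\prod_rq_r}\le e^{-\sum l_rX_r}\sum_rl_rY_r .
\end{equation}
Using \eqref{e:I}, points are assigned as follows, apart from two exceptions described below.
\begin{itemize}
\item If $n\ge4$, use $P_5$ for $n=4$ and $P_6$ for $n\ge5$. This is valid since $\rho L>e^{\lambda_4}$.
\item If $n=1$, then $l\ge2$; use $P_7$. Here $\rho^2b_4>(\rho b_3)^{3/2}$ and $\rho\eta L>(\rho b_3)^{1/2}$.
\item If $n\in\{2,3\}$ and $l\ge4$, use $P_5$. For $l=4$,
\begin{align*}
(\rho\eta)^3b_6/b_2&>3.18>(1.211/0.846)\,e^{4\lambda_4},\\
(\rho\eta)^3b_7/b_3&>2.71>(1.018/0.846)\,e^{4\lambda_4},
\end{align*}
and each further thread contributes at least $\rho\eta L>e^{\lambda_4}$.
\item If $n=2$ and $l=3$, use $P_3$, since $(\rho\eta)^2b_5/b_2>2.5057>1.211\,e^{3\lambda_3}$.
\item If $n=2$ and $l\le2$, use $P_2$ if $r$ is heavy in $H$, and $P_1$ otherwise. For $l=2$ this is valid when $I_r\ge\rho\eta$, since $\eta b_4>e^{2\lambda_2}$.
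\item If $n=3$ and $l\le3$, use $P_4$ if $r$ belongs to a separating diamond of $H$, and $P_3$ otherwise. For $l\in\{2,3\}$ one has $k\ge3$, so $I_rb_{3+l}/b_3>1.03\,e^{l\lambda_3}$. This also covers special roots.
\end{itemize}
If no exception occurs, then \eqref{e:S} and Lemma~\ref{l:tangent}, with each point repeated $l_r$ times, give $p(N,s)\le A_k\Pi$.

The first exception is a special root $x$ with $l_x=1$ whose partner $u$ is a root. It is represented by $(\lambda_3,1.018)$. This point lies below $g_2$, and at most $0.018$ above each of the other lines. Suppose that $k\ge3$. If $u$ is represented by $P_1$, then the excess is absorbed, because $P_1$ lies more than $0.026$ below $g_3$, $g_4$ and $g_5$. If $l_u\ge3$, then $q_u\ge1.211$, so $Y_x$ may be replaced by $1$ in \eqref{e:S}. The only other possibility is that $u$ is the second exception.

The second exception is a root $r$ with $n=l=2$ and $I_r<\rho\eta$. Then $k=3$ and $s$ is special, so it suffices to bound $S/1.018$ by $A_3$. Accordingly, multiply $D_r$ by $1.018$. Now $r$ is represented by
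\[
\bigl(\tfrac12\ln(1.018\,b_4/e_r),\ v_r\bigr),
\]
which lies more than $0.009$ below $g_3$. As this point is counted twice, it also absorbs the excess of a first exception at the third thread.

Thus $p(N,s)\le A_N(s)\Pi$ unless $s$ is heavy. Suppose finally that $s$ is heavy. Then there are two roots, each with one thread, and it must be shown that $S\le1.1718\rho$. If a thread has an inner vertex, then its factor $\rho$ has not been used, so $S\le A_2/\rho=1.211$. Otherwise the two values of $n$ sum to at least $6$, and no exception occurs.
\begin{itemize}
\item If both values are at least $3$, then both points are among $P_3,\dots,P_6$. These satisfy $Y\le1+2(X-\lambda_3)$, so $S\le2e^{-2\lambda_3}<1.2318$.
\item Otherwise one point is $P_1$ or $P_2$ and the other is $P_5$ or $P_6$. In each of the four cases \eqref{e:S} gives $S<1.23$.
\end{itemize}
Since $1.1718\rho>1.2318$, the induction is complete.
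\end{proof}

\section{Cycles in graphs with a given number of edges}\label{sec:main}
\begin{theorem}\label{thm:main}
For every $m$, $C(m)<9\cdot1.381^m$.
\end{theorem}
\begin{proof}
Let $\hat b_d=\eta b_d$ for $d\in\{2,3\}$, and $\hat b_d=b_d$ otherwise. Let $G$ be a simple graph with $m$ edges, and let $st$ be an edge that lies on a cycle. Apply Theorem~\ref{thm:paths} to the component of $G-st$ containing $s$ and $t$, with no links. Since $1.247\,\xi<1.5$, the number of cycles through $st$ is at most
\begin{equation}\label{e:edge}
1.5\prod_v\hat b_{d(v)},\qquad\text{where }\sum_vd(v)\le2m+3 .
\end{equation}
Let $\theta=b_5^{2/5}=(24\rho)^{1/10}$, so that $1.3809<\theta<1.381$. Then $\hat b_d\le\theta^{d/2}$ for every $d$. This is checked directly for $d\le5$, and follows from $L^2<\theta$ for larger $d$. So each edge lies on at most $1.5\,\theta^{m+3/2}$ cycles. Deleting the edges one at a time gives
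\[
C(G)\le1.5\,\theta^{3/2}\sum_{i=1}^m\theta^i<\frac{1.5\,\theta^{5/2}}{\theta-1}\,\theta^m<9\cdot1.381^m .\qedhere
\]
\end{proof}

\section{An example that limits the use of degrees alone}\label{sec:example}
Glue $j$ copies of $K_4-e$ into a chain at their vertices of degree $2$. The chain has $4^j$ paths between its ends, $2j$ vertices of degree $3$, and $j-1$ vertices of degree $4$. So any bound of the form $O(\prod_v\beta_{\deg v})$ on the number of paths requires $\beta_3^2\beta_4\ge4$.

The induction in~\cite{D} also requires $\beta_{k+1}^k\ge k\beta_k^{k-1}$. For $k=3$ this forces $\beta_4^4\ge12$, and for $k=4$ it then forces
\[
\beta_5^{2/5}\ge(4\cdot12^{3/4})^{1/10}=\gamma .
\]
Hence no other choice of degree weights in that induction improves on $\gamma$. The weights of Section~\ref{sec:paths} have $b_3^2b_4<3.89$. The factor attached to diamonds makes up the difference, since $\eta b_3^2b_4>4$.

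\section{Planar graphs and graphs of average degree four}\label{sec:planar}
\begin{corollary}\label{cor:planar}
A simple planar graph with $n$ vertices has $O(2.632^n)$ cycles.
\end{corollary}
\begin{proof}
For all $d\ge0$, $1\le\hat b_d\le b_6L^{d-6}$. By \eqref{e:edge}, an edge of a graph with $n$ vertices and $i$ edges lies on at most $1.5\,b_6^nL^{2i+3-6n}$ cycles. Delete the edges one at a time and sum over $i\le3n$. The total is $O(b_6^n)$, and $b_6<2.632$.
\end{proof}

\begin{corollary}\label{cor:four}
A simple graph with $m$ edges, average degree $4$ and no isolated vertices has $O(1.36^m)$ cycles.
\end{corollary}
\begin{proof}
For all $d\ge1$, $1\le\hat b_d\le b_4e^{(d-4)\lambda_4}$. The graph has $m/2$ vertices, so by \eqref{e:edge} each edge lies on $O(b_4^{m/2})$ cycles. Since $\sqrt{b_4}<1.3593$, summing over the edges gives the result.
\end{proof}

For comparison, a construction of Patk\'os reported in~\cite{D} gives $4$-regular graphs with about $1.356^m$ cycles.

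\section{Concluding remarks}
Theorem~\ref{thm:main} and the construction of~\cite{AT} show that $1.37^m\le C(m)<9\cdot1.381^m$ for large $m$. This removes a little more than a fifth of the gap between $\kappa$ and $\gamma$. It does not settle the conjecture of~\cite{D} that $C(m)=O(\kappa^m)$.

Adjusting the constants cannot settle it either. In the square of a path on $n$ vertices, the number of paths between the two ends satisfies $p_n=p_{n-1}+p_{n-2}+p_{n-3}$. All but four vertices of this graph have degree $4$, so the weight of such a vertex must exceed $1.839$. Relation \eqref{e:rec} for $k=4,5$ then gives a base larger than $1.379$. Going below this value would require either a factor for further configurations or a sharper treatment of vertices of degree $5$ and $6$.

\end{document}
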